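\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}

\begin{document}

\title{Vacuum spacetimes dual to incompressible Navier--Stokes flows}
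\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth solution of the incompressible Navier--Stokes equations on a closed Riemannian $p$-manifold is the near-horizon limit of exact smooth vacuum spacetimes of dimension $p+2$. These satisfy the boundary conditions of Bredberg--Strominger on a stretched horizon to infinite order. In particular the Bredberg--Strominger expansion exists to all orders, which answers their question. No symmetry, smallness or analyticity is assumed, and for $p=2$ the result is global in time. Analogous results hold for Dirichlet data.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the relation between the vacuum Einstein equations near a horizon and the incompressible Navier--Stokes equations
\begin{equation}\label{NS}
\p_t v+\nabla_v v+\nabla P=2\dv\Def v,\qquad \dv v=0,
\end{equation}
on a closed connected Riemannian manifold $(N,\gamma)$ of dimension $p\ge2$. Here $\Def v=\frac12\cL_v\gamma$, and $t$ lies in $I=[0,T]$ or $I=[0,\infty)$. On $M=I\times[-2,2]\times N$ consider Lorentz metrics
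\begin{equation}\label{g}
g=2\,dt\,d\rho-\la^{-1}u\,dt^2+q_{AB}(dx^A-w^Adt)(dx^B-w^Bdt),
\end{equation}
where $\la>0$ is small and $u$, $w$, $q$ are a function, a vector field and a Riemannian metric on $N$, depending on $(t,\rho)$. If $u=0$ at $\rho=0$, then $\cH=\{\rho=0\}$ is a null hypersurface, the horizon. A timelike graph $\cC=\{\rho=b(t,x)\}$ with $b$ near $1$ is called a stretched horizon. We write $g_\cC$ for its induced metric and $H$ for its mean curvature in the direction of increasing $\rho$. The basic examples are the Rindler metric, where $u=\rho$, $w=0$ and $q$ is flat, and the Schwarzschild metric in a thin layer about its horizon.

Bredberg, Keeler, Lysov and Strominger \cite{BKLS} found that when $g_\cC$ is required to be flat, the first orders in $\la$ of the equation $\Ric_g=0$ reduce to \eqref{NS} on $\bR^p$. Bredberg and Strominger \cite{BS} treated the round sphere. There they met a global obstruction to fixing $g_\cC$, and imposed instead
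\begin{equation}\label{conf}
g_\cC=\Omega^2(-\la^{-1}dt^2+\gamma),\qquad H=\frac1{2\sqrt\la},
\end{equation}
with $\Omega$ a free function. Two questions were left open. The first, raised in \cite[\S4]{BS}, is whether the expansion on the sphere continues to all orders. The second is whether there are actual spacetimes behind these expansions. It is presumed in \cite[\S5.1]{BKLS} that the higher terms can be chosen so that the Einstein equations hold exactly.

We answer both questions. On a compact time interval no hypothesis is needed beyond smoothness of $v$. On the half-line we make the following assumption.

\smallskip
{\sf Assumption $(*)$.} If $I=[0,\infty)$, there are a Killing field $Z$ of $\gamma$ and $\mu>0$ such that $v-Z$ and all its derivatives are $O(e^{-\mu t})$.
\smallskip

For $p=2$ this holds for all smooth initial data, cf.~\cite{SW}. The Killing part of $v$ is conserved, the rest decays in $L^2$ by Korn's inequality, and the two-dimensional regularity theory gives the decay of derivatives.

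In the following, $O(\la^j)$ refers to uniform bounds on each derivative in $(t,\rho,x)$, and $O(\la^\infty)$ means $O(\la^j)$ for every $j$. Asymptotic expansions are understood in the same sense.

\begin{theorem}\label{main}
Let $v$ be a smooth solution of \eqref{NS} on $I\times N$ satisfying $(*)$. For all small $\la>0$ there are a smooth metric $g$ of the form \eqref{g} on $M$ and smooth functions $b,\Omega$ on $I\times N$ such that:
\begin{enumerate}
\item[(i)] $\Ric_g=0$ on $M$, and $u=0$ on $\cH$.
\item[(ii)] $u,w,q,b,\Omega$ have complete asymptotic expansions in powers of $\la$, and
$$(u,w,q,b,\Omega)=(\rho,\ (1-\rho)v,\ \gamma,\ 1,\ 1)+O(\la).$$
\item[(iii)] The boundary conditions \eqref{conf} hold on $\cC$ up to $O(\la^\infty)$.
\end{enumerate}
\end{theorem}

Thus the metrics are uniformly smooth across the horizon, and their expansion solves the problem of \cite{BS} to all orders. Conversely, the leading term of any such expansion must solve \eqref{NS}, cf.~\S3. The flow is visible in the geometry: $v$ is the leading momentum density of $\cC$, and its vorticity is a curvature component on $\cH$. For $I=[0,\infty)$, $\cH$ is the event horizon of $\cC$, cf.~\S6.

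There is also a version for Dirichlet data. Let $R_\gamma$ be the scalar curvature and put
$$e(t)=\int_N\big(\tfrac12|v|^2-R_\gamma\big)\,dv_\gamma .$$

\begin{theorem}\label{dir}
{\rm (a)} Let $v$ be as in Theorem \ref{main} and suppose $\inf_I|e|>0$. Then there are positive functions $a(t)=e(t)^2/e(0)^2+O(\la)$ and metrics satisfying {\rm (i)} and {\rm (ii)}, with $u=a\rho+O(\la)$, for which
$$g_\cC=-\la^{-1}a(t)\,dt^2+\gamma+O(\la^\infty).$$

{\rm (b)} Let $v$ be a bounded smooth solution of \eqref{NS} on $[0,T]\times\bR^p$ and let $D\subset\bR^p$ be a closed ball. Then there are metrics on $[0,T]\times[-2,2]\times D$ satisfying {\rm (i)} and {\rm (ii)}, for which $g_\cC=-\la^{-1}dt^2+dx^2+O(\la^\infty)$.
\end{theorem}

In (a) the prescribed boundary metric is the product $-ds^2+\gamma$, with $ds=\sqrt{a/\la}\,dt$. So the obstruction found in \cite{BS} disappears once the fluid time is allowed to differ from the boundary time. Part (b) is the setting of \cite{BKLS}.

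We stress that while the Einstein equations and the regularity at $\cH$ hold exactly, the boundary conditions are obtained only up to $O(\la^\infty)$. We do not know whether this error can be removed. It cannot in general be removed by summing the series, which on a flat torus is generically divergent (Proposition \ref{diverge}).

\medskip

The analogy between horizons and viscous fluids goes back to Damour \cite{D}. Formal derivations of fluid equations were given for AdS black branes in \cite{BHMR}, \cite{BMW}, from the constraint equations on a horizon in \cite{EFO}, and for de Sitter horizons in \cite{AABN}, \cite{AGGMS}. The closest earlier result is that of Comp\`ere, McFadden, Skenderis and Taylor \cite{CMST}, who extended the planar expansion of \cite{BKLS} to all orders as a formal series. Formal expansions off null hypersurfaces are studied in \cite{B}, \cite{MS}. Exact solutions near a non-degenerate Killing horizon with analytic data are due to Moncrief \cite{M}; see also \cite{KP}. Here the horizon is not stationary and the data are only smooth.

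The main difficulty in passing to exact solutions is the length of the time interval. The natural time for the Einstein equations is $\tau=t/\la$. A direct energy estimate therefore loses a factor $e^{Ct/\la}$, which no power of $\la$ can absorb. We solve instead outward from $\cH$, where the red-shift damps each Taylor coefficient in $\rho$ uniformly in $\tau$. Such a sideways problem requires analyticity in $x$. However the layer has thickness of order $\sqrt\la$, so a radius of analyticity of that order suffices. Smooth data can be given such a radius at the cost of an error $O(\la^\infty)$.

The paper is organized as follows. In \S2 we write down the equations and fix the function spaces. In \S3 the boundary conditions are reduced to a system on $I\times N$, which is solved to all orders in \S4. The exact solutions are constructed in \S5. We discuss their geometry and the divergence of the series in \S6, and the curvature computations are given in the Appendix.

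\section{Initial Material}

\subsection{Null coordinates.}

Put $\tau=t/\la$, $r=\la\rho$, $U=\la u$ and $W=\la w$. Then \eqref{g} takes the Gaussian null form
\begin{equation}\label{gnc}
g=2\,d\tau\,dr-U\,d\tau^2+q_{AB}(dx^A-W^Ad\tau)(dx^B-W^Bd\tau),\qquad U|_{r=0}=0 .
\end{equation}
The fields $n=\p_r$ and $\ell=\p_\tau+\frac12U\p_r+W$ are null and orthogonal to $TN$, with $g(n,\ell)=1$. Write a prime for $\p_r$ and set
$$\cD=\p_\tau+\tfrac12U\p_r+\cL_W,\quad K=\tfrac12q',\quad \chi=\tfrac12\cD q,\quad \theta=\tr\chi,\quad m=-q(W',\cdot),\quad \kappa=\tfrac12U'|_{r=0}.$$
In this section, traces, products and covariant derivatives are taken with respect to $q$, and $d$ acts along $N$. The following standard formulas are derived in the Appendix.

\begin{lemma}\label{ricci}
For the metric \eqref{gnc},
\begin{align}
\Ric|_{TN}&=\Ric_q-2\cD K-U'K+\Def m-\tfrac12m\otimes m-\theta K-(\tr K)\chi+2(K\chi+\chi K),\label{E1}\\
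\Ric(n,\cdot)|_{TN}&=\tfrac12\big(m'+(\tr K)m\big)+\dv K-d\tr K,\label{E2}\\
\tr_q\Ric-2\Ric(n,\ell)&=U''+R_q-\tfrac32|m|^2-2\theta\tr K+2\langle K,\chi\rangle,\label{E3}\\
\Ric(n,n)&=-(\tr K)'-|K|^2 .\label{E4}
\end{align}
On $\cH$,
\begin{equation}\label{EH}
\Ric(\ell,\ell)=-\cD\theta+\kappa\theta-|\chi|^2,\qquad
\Ric(\ell,\cdot)|_{TN}=\dv\chi-d\theta-d\kappa-\tfrac12(\cD m+\theta m).
\end{equation}
\end{lemma}

We call the vanishing of \eqref{E1}--\eqref{E3} the \emph{main equations}, and the vanishing of \eqref{EH} the \emph{horizon constraints}. The latter are the Raychaudhuri and Damour equations. The next argument is the usual one for characteristic problems, cf.~\cite{R}.

\begin{lemma}\label{bianchi}
Let $g$ be smooth, and analytic in $r$. Suppose the main equations and the horizon constraints hold, and $\Ric(n,n)=0$ at $\tau=0$. Then $\Ric_g=0$.
\end{lemma}

\begin{proof}
Let $S=\Ric(n,n)$, $S_A=\Ric(\ell,\p_A)$ and $S_\ell=\Ric(\ell,\ell)$. By the main equations the scalar curvature vanishes, and with raised indices
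$$\Ric=S\,\ell\otimes\ell+S^A(n\otimes\p_A+\p_A\otimes n)+S_\ell\, n\otimes n .$$
The Bianchi identity gives $\dv_g(\Ric(Y))=\frac12\langle\Ric,\cL_Yg\rangle$ for every vector field $Y$. For coordinate fields $Y$ one has $(\cL_Yg)(n,\cdot)=0$. Take $Y=n$. Since $\dv_g\ell=\theta+\frac12U'$ and $(\cL_ng)(\ell,\ell)=-U'$, we obtain
\begin{equation}\label{Seq}
\cD S+(\theta+U')S=0 .
\end{equation}
The lowest nonzero Taylor coefficient of $S$ in $r$ would solve a homogeneous transport equation on $\cH$ with zero initial value. Hence $S=0$. Now $Y=\p_A$ gives $(\sqrt{\det q}\,S_A)'=0$, so $S_A=0$. Finally $Y=\p_\tau$ gives $(\sqrt{\det q}\,S_\ell)'=0$, so $S_\ell=0$.
\end{proof}

\subsection{Expansion off the horizon.}

The \emph{horizon data} are fields $(q_0,m_0,V,\kappa)$ depending on $(t,x)$, with $\kappa>0$. They prescribe
$$q=q_0,\quad m=m_0,\quad W=\la V,\quad U=0,\quad U'=2\kappa\qquad\text{at }r=0,$$
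and may themselves be formal power series in $\la$. Put $D_t=\p_t+\cL_V$. By a \emph{local expression} in some fields we mean a tensor that is polynomial in their $(t,x)$-derivatives and in the inverses of the metrics and positive functions among them. We require it to be natural under diffeomorphisms of $N$ and translations in $t$.

\begin{lemma}\label{formal}
For given horizon data, the main equations with $\p_\tau=\la\p_t$ have a unique solution in formal power series in $(r,\la)$. Its coefficients are local expressions in the data. If the horizon constraints hold, then $\Ric_g=0$ as a formal series.
\end{lemma}

\begin{proof}
Let subscripts denote Taylor coefficients in $r$. Suppose $q,m,W$ are known to order $j$ and $U$ to order $j+1$. The coefficient of $r^j$ in \eqref{E1} has the form
\begin{equation}\label{rec}
2(j+1)\kappa K_j+2\la D_tK_j+\la(D_tq_0)*K_j=\text{known terms},
\end{equation}
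where $*$ denotes a sum of contractions. Since $\kappa>0$, this determines $K_j$, hence $q_{j+1}$, as a series in $\la$. Then $W'=-q^{-1}m$, \eqref{E2} and \eqref{E3} determine $W_{j+1}$, $m_{j+1}$ and $U_{j+2}$.

By \eqref{Seq}, the lowest coefficient $S_j$ of $\Ric(n,n)$ satisfies $((j+2)\kappa+O(\la))S_j=0$. So $\Ric(n,n)=0$, and the rest of the proof of Lemma \ref{bianchi} applies.
\end{proof}

Substituting $r=\la\rho$ gives series in $\la$ whose coefficients are polynomials in $\rho$:
\begin{equation}\label{exp}
q=q_0+2\la\rho K_0+O(\la^2),\qquad w=V-\rho\,q_0^{-1}m_0+O(\la),\qquad u=2\kappa\rho+\la U_2\rho^2+O(\la^2).
\end{equation}
By \eqref{E1} and \eqref{E3} we have, modulo $\la$,
\begin{equation}\label{first}
2\kappa\tr K_0=R_{q_0}+\dv m_0-\tfrac12|m_0|^2,\qquad U_2=\tfrac34|m_0|^2-\tfrac12R_{q_0}.
\end{equation}

\subsection{Spaces and norms.}

By Korn's inequality there is $\mu_1>0$ with $2\|\Def Y\|_{L^2}^2\ge\mu_1\|Y\|_{L^2}^2$ for all $Y$ orthogonal to the Killing fields of $\gamma$. We may assume $\mu<\mu_1$ in $(*)$. A smooth field is \emph{decaying} if it and all its derivatives are $O(e^{-\mu t})$. When $I$ is compact, every smooth field is decaying.

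We also need a majorant norm of the kind used for Goursat problems, cf.~\cite{W}. In it, one power of $r$ counts as two tangential derivatives. For $L\ge1$ let
$$\omega(j,s)=4^jL^s\binom{2j+s}{s}^{-1}.$$
Let $\bA$ be the Banach space of series $f=\sum f_{j\sigma}(\tau)\,r^jy^\sigma$, $y\in\mathbb C^p$, with coefficients continuous on $\la^{-1}I$ and
$$\|f\|=\sum_{j,\sigma}\omega(j,|\sigma|)\sup_\tau|f_{j\sigma}|<\infty .$$
Since $\binom ab\binom cd\le\binom{a+c}{b+d}$, $\bA$ is a Banach algebra. The binomial theorem and the Cauchy estimates give
\begin{equation}\label{sup}
\sup_{|r|\le9/4,\ |y^A|\le L/4}|f|\ \le\ \|f\|\ \le\ 2^{p+1}\sup_{|r|\le8,\ |y^A|\le2L}|f| ,
\end{equation}
where the suprema are also over $\tau$. Write $\p$ for any $\p_{y^A}$ and $J=\int_0^r$. For a continuous function $\beta(\tau)$ with $0<\beta_-\le\beta\le\beta_+$, let
$$\cT=\p_\tau+\tfrac12\beta\,(r\p_r+1).$$

\begin{lemma}\label{est}
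For $f\in\bA$ one has $\|Jf\|\le4\|f\|$, $\|r^{-1}Jf\|\le\|f\|$ and $\|J\p f\|\le8L^{-1}\|f\|$. The solution $h$ of $\cT h'=f$ that vanishes at $r=0$ and at $\tau=0$ satisfies
$$\|h\|+\|h'\|+\|rh''\|+\|\p_\tau h\|+\|\p h\|+\|r\p h'\|+L^2\|\p^2h\|\le C\|f\|,$$
where $C$ depends only on $\beta_\pm$.
\end{lemma}

\begin{proof}
The definition gives $\omega(j+1,s)\le4\omega(j,s)$ and
\begin{equation}\label{wts}
s\,\omega(j+1,s-1)\le\frac{8(j+1)}{L}\,\omega(j,s),\qquad s(s-1)\,\omega(j+1,s-2)\le\frac{16(j+1)^2}{L^2}\,\omega(j,s).
\end{equation}
The bounds for $J$ follow. The coefficient $c$ of $r^jy^\sigma$ in $h'$ solves $\p_\tau c+\frac12(j+1)\beta c=f_{j\sigma}$ with $c(0)=0$. Hence
$$(j+1)\sup|c|+\sup|\p_\tau c|\le C\sup|f_{j\sigma}| ,$$
independently of the length of the time interval. This bounds $h'$, $rh''$ and $\p_\tau h'$. Since $h=Jh'$, the other bounds follow from \eqref{wts}.
\end{proof}

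\section{Boundary equations.}

In this section all fields are formal series in $\la$. By \eqref{g}, the condition $g_\cC=\Omega^2(-\la^{-1}a(t)dt^2+\gamma)$ is equivalent to
\begin{equation}\label{bc}
q=\Omega^2\gamma,\qquad q(w,\cdot)=db,\qquad u-\la\big(2\p_tb+|w|_q^2\big)=a\Omega^2\qquad\text{at }\rho=b .
\end{equation}
Let $\nu=\la|\nabla(\rho-b)|_g^2=u-2\la(\p_t+w)b+\la|db|_q^2$. The volume density of $g$ is $\sqrt{\det q}$, and
\begin{equation}\label{H}
\sqrt\la\,H=\dv_g\Big(\nu^{-1/2}\big[u\,\p_\rho+\la\big(\p_t+w-\nabla^qb-((\p_t+w)b)\,\p_\rho\big)\big]\Big).
\end{equation}

The unknowns are a vector field $V(t,x)$, a function $k(t,x)$ with mean zero on $(N,\gamma)$, and a function $\alpha(t)$. We treat the conformal and Dirichlet problems together, by setting
$$\begin{array}{llll}
{\rm (C)}\quad& a=1,\quad& 2\kappa=1+\la(\alpha+k),\quad& 2\sqrt\la\,H=1;\\[2pt]
{\rm (D)}& a=\alpha>0,& 2\kappa=\alpha+\la k,& \Omega=1 .
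\end{array}$$
From now on, operations on $V$ are taken with respect to $\gamma$, and vector fields are identified with $1$-forms by $\gamma$.

\begin{lemma}\label{wall}
In both problems the boundary conditions determine $(q_0,m_0,b,\Omega)$, with $\Omega>0$, as series whose coefficients are local expressions in $(\gamma,V,k,\alpha)$. One has $(q_0,m_0,b,\Omega)=(\gamma,V,1,1)+O(\la)$ and
\begin{equation}\label{Theta}
dv_{q_0}=\big(1+\la\Theta+O(\la^2)\big)dv_\gamma,\qquad \Theta=p\,\Omega_1+a^{-1}\big(\tfrac12|V|^2-R_\gamma-\dv V\big).
\end{equation}
Here $\Omega_1$ is the coefficient of $\la$ in $\Omega$. It vanishes in {\rm (D)}, while in {\rm (C)}
\begin{equation}\label{Om1}
\Omega_1=\alpha+k+\tfrac12|V|^2+R_\gamma+2\dv V .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{exp}, the equations \eqref{bc} and \eqref{H} reduce modulo $\la$ to
$$q_0=\Omega^2\gamma,\qquad b\,m_0=q_0(V,\cdot)-db,\qquad b=\Omega^2,\qquad 2\sqrt\la\,H=\sqrt{a/b}.$$
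In either problem these determine first $b$ and $\Omega$, then $q_0$, then $m_0$. The same holds for their linearization, so the higher coefficients are determined recursively and are local expressions.

The first equation in \eqref{bc} gives $q_0=\Omega^2\gamma-2\la K_0+O(\la^2)$. With \eqref{first}, this proves \eqref{Theta}.

In (C) we have $b=1+O(\la)$, $u=\rho+O(\la)$ and $w=(1-\rho)V+O(\la)$. So \eqref{H} becomes
$$1=u^{-1/2}\p_\rho u+2\la\tr K_0+O(\la^2)\qquad\text{at }\rho=b .$$
By \eqref{exp} this says $b=2\kappa+\la(3U_2+4\tr K_0)+O(\la^2)$. The last equation in \eqref{bc} now gives
$$\Omega^2=2\kappa b+\la U_2+O(\la^2)=1+\la\big(2\alpha+2k+4U_2+4\tr K_0\big)+O(\la^2),$$
and \eqref{Om1} follows from \eqref{first}.
\end{proof}

It remains to impose the horizon constraints. Let $X=\frac12D_tq_0$ and $\vartheta=\tr_{q_0}X$, so that $\chi=\la X$ on $\cH$. By \eqref{EH}, $\Ric(\ell,\ell)=\la\kappa\cR$ and $\Ric(\ell,\cdot)=-\frac12\la\cM$, where
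\begin{equation}\label{RM}
\cR=\vartheta-\frac\la\kappa\big(D_t\vartheta+|X|_{q_0}^2\big),\qquad
\cM=D_tm_0+\vartheta m_0+dk+2d\vartheta-2\dv_{q_0}X .
\end{equation}
By Lemma \ref{wall},
\begin{equation}\label{lead}
\begin{split}
\cR&=\dv V+O(\la),\\
\cM&=\p_tV+\nabla_VV+\nabla\big(k+\tfrac12|V|^2+2\dv V\big)+(\dv V)V-2\dv\Def V+O(\la).
\end{split}
\end{equation}
Thus at leading order the constraints are exactly \eqref{NS}, with $P=k+\frac12|V|^2$.

At higher orders, $\cR=0$ prescribes a divergence on a closed manifold. This is the source of the possible obstructions noted in \cite{BS}. We therefore treat the integral of $\cR$ as a separate equation, and put
$$\cS=\la^{-1}\int_N\cR\,dv_{q_0}.$$
Since $\int\vartheta\,dv_{q_0}=\frac d{dt}\operatorname{vol}(q_0)$, \eqref{Theta} shows that $\cS$ is again a power series in $\la$, with
\begin{equation}\label{S}
\cS=\frac d{dt}\int_N\Theta\,dv_\gamma-\frac2a\int_N\big(V(\dv V)+|\Def V|^2\big)dv_\gamma+O(\la).
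\end{equation}
Let $\overline\cR$ be the mean of $\cR$ on $(N,\gamma)$. The horizon constraints are equivalent to
\begin{equation}\label{sys}
\cR-\overline\cR=0,\qquad\cM=0,\qquad\cS=0 .
\end{equation}
Indeed, the first equation makes $\cR$ a function of $t$ alone, and the last then makes it zero. Note that $\alpha$ is absent from the leading terms in \eqref{lead}, but present in the leading term of \eqref{S}.

\section{Construction of approximate solutions.}

\subsection{Formal solutions.}

Let $\bP$ be the $L^2$ projection onto divergence-free fields.

\begin{lemma}\label{linear}
Let $f$ be a decaying function of mean zero and $F$ a decaying vector field. Then the system
\begin{equation}\label{lin}
\dv Y=f,\qquad \p_tY+\nabla_vY+\nabla_Yv+\nabla\big(\pi+\langle v,Y\rangle\big)-2\dv\Def Y=F,\qquad \bP Y(0)=0,
\end{equation}
has a solution in which $Y$ is a Killing field plus a decaying field, and $\pi$ is decaying with mean zero.
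\end{lemma}

\begin{proof}
Subtracting $\nabla\Delta^{-1}f$ from $Y$, we may assume $f=0$. On divergence-free fields, $2\bP\dv\Def$ is the Hodge Laplacian plus an operator of order zero. So applying $\bP$ gives a linear parabolic equation. It has a unique smooth solution on $I$, and $\pi$ is then determined by \eqref{lin}. This suffices when $I$ is compact.

Let $I=[0,\infty)$. The field $\nabla_vY+\nabla_Yv$ is the divergence of a symmetric tensor. Hence $\frac d{dt}\int\langle Y,\xi\rangle=\int\langle F,\xi\rangle$ for every Killing field $\xi$, and the Killing part of $Y$ converges at the rate $e^{-\mu t}$ to some $Y_\infty$. For two Killing fields,
$$\nabla_ZY_\infty+\nabla_{Y_\infty}Z+\nabla\langle Z,Y_\infty\rangle=0 .$$
So by $(*)$, $Y-Y_\infty$ solves the same equation with a new decaying $F$. Put $E=\|Y-Y_\infty\|_{L^2}^2$. Since $\Def v$ is decaying, the energy identity and Korn's inequality give
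$$\tfrac12\dot E\le-\mu_1E+Ce^{-\mu t}\big(E+\sqrt E\big)+Ce^{-2\mu t}.$$
As $\mu<\mu_1$, it follows that $E=O(e^{-2\mu t})$. Parabolic estimates on unit time intervals give the same rate for all derivatives of $Y-Y_\infty$, and hence for $\pi$.
\end{proof}

Call $(V,k,\alpha)$ \emph{stationary} if $V$ is a time-independent Killing field, $k=0$ and $\alpha$ is constant. By naturality, $D_t$ annihilates every local expression in a stationary triple. Then $X=0$ and $D_tm_0=0$, so by \eqref{RM} every stationary triple solves \eqref{sys}. Let $\cE$ be the Fr\'echet space of triples that are the sum of a stationary triple and a decaying one.

\begin{proposition}\label{allorders}
Under the hypotheses of Theorem \ref{main} for {\rm (C)}, or of Theorem \ref{dir}{\rm (a)} for {\rm (D)}, the system \eqref{sys} has a formal solution $\sum\la^j(V^{(j)},k^{(j)},\alpha^{(j)})$ with coefficients in $\cE$ and $V^{(0)}=v$.
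\end{proposition}

\begin{proof}
Let $k^{(0)}$ be $P-\frac12|v|^2$ minus its mean. It is decaying by \eqref{NS} and $(*)$, since $\nabla_ZZ=-\frac12\nabla|Z|^2$. The first two equations in \eqref{sys} then hold at order zero. The energy identity reads $\dot e=-2\int|\Def v|^2$. So by \eqref{Theta} and \eqref{S}, the third equation at order zero is
\begin{equation}\label{S0}
\frac d{dt}\Big(p\int_N\Omega_1\,dv_\gamma+\frac ea\Big)+\frac{\dot e}a=0 .
\end{equation}
In (C) this says that $p\int\Omega_1+2e$ is constant, which by \eqref{Om1} determines $\alpha^{(0)}$ with $\alpha^{(0)}(0)=0$. In (D) it is solved by $\alpha^{(0)}=e^2/e(0)^2$. In both cases the triple lies in $\cE$.

Suppose the coefficients of order less than $j$ have been found in $\cE$. Insert the truncated series into \eqref{sys}. Its stationary part solves \eqref{sys}, so every coefficient of the error is decaying. By \eqref{lead}, the first two equations at order $j$ are therefore of the form \eqref{lin} for $(Y,\pi)=(V^{(j)},k^{(j)})$, with $f$ and $F$ decaying and $f$ of mean zero. Solve them by Lemma \ref{linear}.

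After including $V^{(j)}$ and $k^{(j)}$, the third equation at order $j$ is obtained by linearizing \eqref{S0} in $\alpha$. It reads
$$p\operatorname{vol}(\gamma)\,\frac d{dt}\alpha^{(j)}=\sigma_j\quad\text{in (C)},\qquad\qquad -\frac e{\alpha^{(0)}}\,\frac d{dt}\frac{\alpha^{(j)}}{\alpha^{(0)}}=\sigma_j\quad\text{in (D)}.$$
Here $\sigma_j$ is known, and is decaying for the same reason as before. The solution with $\alpha^{(j)}(0)=0$ is a constant plus a decaying function. It does not affect the first two equations at order $j$, so the induction is complete.
\end{proof}

Together with Lemmas \ref{formal} and \ref{wall}, this gives the expansion of \cite{BS} to all orders.

\subsection{Summation.}

A metric \eqref{g} with $w=0$ on $\cH$ is determined by $(q,m,u)$, through $w=-\int_0^\rho q^{-1}m$. We call a family of such metrics, depending on $\la$ and holomorphic in $\rho$ for $|\rho|\le9$, an \emph{approximate solution} over an open set $\cO\subset N$ if the following hold.
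\begin{enumerate}
\item[(A1)] $q=q_0+\la\rho\tilde q$ and $u=(\beta+\la k)\rho+\la\rho^2\tilde u$. Here $q_0$ and $k$ depend on $(t,x)$, $\beta=\beta(t)>0$, and $q_0^{\pm1}$, $\beta^{\pm1}$, $k$, $m$, $\tilde q$, $\tilde u$ are $O(1)$.
\item[(A2)] $\p_tq_0$, $\p_tm_0$ and $k$ are decaying, uniformly in $\la$.
\item[(A3)] $\Ric_g=O(\la^\infty)$ over $\cO$.
\end{enumerate}

\begin{lemma}\label{borel}
The formal solution of Proposition \ref{allorders} is the asymptotic expansion of a family $(g,b,\Omega)$. There are diffeomorphisms $\Phi_t$ of $N$, with all derivatives of $\Phi_t^{\pm1}$ bounded uniformly in $t$ and $\la$, such that the pullback of $g$ by $(t,\rho,x)\mapsto(t,\rho,\Phi_t(x))$ is an approximate solution over $N$.
\end{lemma}

\begin{proof}
By Borel's lemma there is a bounded family $(V_\la,k_\la,\alpha_\la)$ in $\cE$ with the given expansion. Set $\beta=1+\la\alpha_\la$ in (C), and $\beta=\alpha_\la$ in (D).

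Lemmas \ref{formal} and \ref{wall} express $q_0,\tilde q,m,\tilde u,b,\Omega$ as series $\sum\la^jE_j$, where the $E_j$ are polynomials in $\rho$ whose coefficients are local expressions. Evaluate each $E_j$ on $(V_\la,k_\la,\alpha_\la)$. The result is $O(1)$. Moreover $(\p_t+\cL_{V_\la})E_j$ is decaying uniformly in $\la$, because it vanishes on stationary triples.

Now form $\sum\zeta(\la/\epsilon_j)\la^jE_j$, where $\zeta$ is a cutoff equal to $1$ near $0$. If $\epsilon_j\to0$ fast enough, these sums have the required expansions on $|\rho|\le9$, and $D_tq_0$ and $D_tm_0$ are decaying uniformly in $\la$. Put $w=V_\la-\int_0^\rho q^{-1}m$. The Ricci tensor of the resulting metric has zero asymptotic expansion, by Lemma \ref{formal}.

Let $\Phi_t$ be the flow of $V_\la$. The pullback replaces $w$ by $\Phi_t^*(w-V_\la)$ and $D_t$ by $\p_t$. The flow $\Phi_t$ is the composition of the isometric flow of the stationary part of $V_\la$ with the flow of a decaying field. So its derivatives, and those of its inverse, are uniformly bounded, and (A1)--(A3) follow.
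\end{proof}

\section{Construction of exact solutions.}

The main result of this section does not involve the boundary conditions.

\begin{theorem}\label{exact}
Suppose given an approximate solution over $\cO$, and an open set $\cO'$ with closure contained in $\cO$. For small $\la$ there is a smooth Ricci-flat metric \eqref{g} on $I\times[-2,2]\times\cO'$, with $u=w=0$ on $\cH$, whose coefficients differ from those of the approximate solution by $O(\la^\infty)$.
\end{theorem}

\begin{proof}
1. \emph{Smoothing.} Realize $N$ as a real analytic submanifold of some $\bR^d$. Choose a real function $\Upsilon$ on $\bR^d$ whose Fourier transform is in $C_c^\infty$ and equals $1$ near $0$. Given a covariant tensor on $N$, extend it to $\bR^d$ by the nearest point projection and a cutoff, convolve with $\la^{-d/2}\Upsilon(\cdot/\sqrt\la)$, and restrict to $N$. Apply this operation to $q_0,\tilde q,m,k,\tilde u$.

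All moments of $\Upsilon$ of positive order vanish, so each field changes by $O(\la^\infty)$. Also $\Upsilon$ is entire, and rapidly decreasing on every set $|\operatorname{Im}x|\le\Lambda$. So for any fixed $\Lambda$ and small $\la$, the new fields extend holomorphically to the tube $|\operatorname{Im}x|\le\Lambda\sqrt\la$ in each chart of a finite analytic atlas. Since convolution commutes with differentiation, (A1) and (A2) hold on the tube.

Condition (A3) also holds on the tube over $\cO$. Indeed, all derivatives of $\Ric_g$ are $O(\la^{-c})$ there, for a fixed $c$, and they are $O(\la^\infty)$ at real $x$. Taylor's formula in $\operatorname{Im}x$ then gives $\Ric_g=O(\la^{j/2-c})$ for every $j$. The estimates in the next step are made on this tube.

\smallskip
2. \emph{The constraints.} By (A2) and \eqref{RM}, the two quantities in \eqref{EH} are decaying. They are also $O(\la^\infty)$. Taking the geometric mean, they and their derivatives are
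\begin{equation}\label{small}
O(\la^je^{-\mu\la\tau/2})\quad\text{for every }j .
\end{equation}
In particular their integrals in $\tau$ are $O(\la^\infty)$.

Let $E=\Ric(\ell,\ell)|_\cH$ and $\hat\kappa=\kappa-2\theta/p$, so that $\operatorname{Re}\hat\kappa$ is bounded below by a positive constant. Replace $q$ by $\phi^2q$, with $\phi=\phi(\tau,x)$. By \eqref{EH}, the first constraint becomes
$$\p_\tau^2\phi-\hat\kappa\,\p_\tau\phi=p^{-1}E\phi .$$
Solve this backward from the endpoint $\tau_+\le\infty$ of the time interval, through
$$\phi(\tau_+)=1,\qquad \p_\tau\phi(\tau)=-p^{-1}\int_\tau^{\tau_+}\exp\Big(-\int_\tau^s\hat\kappa\Big)E(s)\phi(s)\,ds .$$
By \eqref{small} the iteration converges. Differentiating the equation shows that $\phi-1$ and its derivatives satisfy \eqref{small}. Hence so does the new value $E_A$ of $\Ric(\ell,\p_A)|_\cH$.

Next add to $m$ the $1$-form
$$2(\det q_0)^{-1/2}\int_0^\tau(\det q_0)^{1/2}E_A\,ds=O(\la^\infty).$$
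By \eqref{EH}, both horizon constraints now hold exactly.

Finally replace $q$ by $\psi^2q$, where $\psi(\rho,x)$ solves
$$p\,\p_\rho^2\psi+\tr(q^{-1}\p_\rho q)\,\p_\rho\psi=\Ric(\p_\rho,\p_\rho)\,\psi,\qquad \psi(0)=1,\quad\p_\rho\psi(0)=0,$$
with coefficients evaluated at $\tau=0$. Then $\psi=1+O(\la^\infty)$, and by \eqref{E4} we have $\Ric(n,n)=0$ at $\tau=0$. The horizon data are unchanged, and (A1) and (A3) still hold.

\smallskip
3. \emph{Localization.} Fix $x_*$ in the closure of $\cO'$, and set $x=x_*+\sqrt\la\,y$ in a chart. In the coordinates $(\tau,\rho,y)$, the metric $\la^{-1}g$ has the form \eqref{gnc}, with the same matrix $q$ and with $U=u$, $W=\sqrt\la\,w$. For the rest of the proof we use the notation of \S2.1 for this rescaled metric, so that $r=\rho$.

The second order terms in \eqref{E2} can be absorbed into an $r$-derivative by setting
$$\eta_A=m_A+\Gamma_A,\qquad \Gamma_A=q^{BC}(\p_Bq_{CA}-\p_Aq_{BC}).$$
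We take $(q,\eta,U)$ as unknowns, so that $W=-J\big(q^{-1}(\eta-\Gamma)\big)$. Let
$$\cZ=\big(\p q,\ q',\ rq'',\ r\p q',\ \p_\tau q,\ \eta,\ U/r-\beta,\ U'-\beta,\ W/r,\ \p W\big).$$
Note that
$$2\cD K+U'K=\cT q'+\tfrac12(U/r-\beta)\,rq''+\tfrac12(U'-\beta)\,q'+(W/r)\cdot r\p q'+q'*\p W .$$
Note also that $\chi$ and $m$ are polynomials in $\cZ$ with no constant term. So the main equations take the form
\begin{equation}\label{red}
\cT q'=P_1+Q_1,\qquad \eta'=Q_2,\qquad U''=P_3+Q_3 .
\end{equation}
Here $P_1,P_3$ are linear in $(\p^2q,\p\eta)$, with coefficients polynomial in $q^{-1}$. The $Q_i$ are polynomials in $\cZ$ with no constant or linear terms, with coefficients polynomial in $q^{\pm1}$, $r$ and $\beta$.

\smallskip
4. \emph{The fixed point.} Denote the approximate solution by $(\bar q,\bar\eta,\bar U)$. For $f=(f_1,f_2,f_3)$ with components in $\bA$ and real coefficients, put
$$q=\bar q+h,\qquad \eta=\bar\eta+Jf_2,\qquad U=\bar U+J^2f_3,$$
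where $\cT h'=f_1$ as in Lemma \ref{est}. These corrections preserve the horizon data and $q|_{\tau=0}$. The system \eqref{red} becomes
$$f=\mathcal F(f):=\big(P_1+Q_1-\cT\bar q',\ \ Q_2-\bar\eta',\ \ P_3+Q_3-\bar U''\big).$$
Take $\Lambda=2pL$ in Step 1. By (A3) and \eqref{sup}, $\|\mathcal F(0)\|=O(\la^\infty)$.

Consider the ball $\|f\|\le\la$. Below, $C$ is independent of $L$ once $\la$ is small in terms of $L$, and all constants are independent of $x_*$ and $\la$. By (A1), \eqref{sup} and Lemma \ref{est},
$$\|q-q_0(\cdot,x_*)\|+\|\cZ\|+\|\p^2q\|+\|\p\eta\|\le C_L\sqrt\la,\qquad \|q^{-1}\|\le C .$$
Lemma \ref{est} also shows that $q$ and $\cZ$ are Lipschitz functions of $f$. For $W/r$ and $\p W$ this uses the bounds on $r^{-1}J$ and $J\p$. Finally, $\p^2q$ and $\p\eta$ are Lipschitz in $f$ with constant $C/L$.

It follows that $\mathcal F$ has Lipschitz constant at most $C/L+C_L\sqrt\la$ on the ball. Choose $L$ large and then $\la$ small, so that this is at most $\frac12$. Then $\mathcal F$ has a fixed point, with $\|f\|=O(\la^\infty)$.

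\smallskip
5. \emph{Regularity and patching.} By \eqref{sup}, the solution is bounded and holomorphic on the polydisc $|r|<9/4$, $|y^A|<L/4$, and $q$ is $C^1$ in $\tau$. Suppose $q$ is $C^j$ in $\tau$, with bounds on compact subsets of the polydisc that are uniform in $\tau$, $\la$ and $x_*$. Equation \eqref{E2} is a linear ODE in $r$ for $m$, so the same holds for $m$ and $W$. Equations \eqref{E1} and \eqref{E3} then form a linear ODE system in $r$ for $(\p_\tau q,U)$, with $C^j$ coefficients and smooth initial values. Hence $U$ is $C^j$ and $q$ is $C^{j+1}$, again with uniform bounds. So the solution is smooth. By interpolation, every derivative of the correction is $O(\la^\infty)$. This remains true in the variables $(t,\rho,x)$.

The solutions for different centers $x_*$ solve the same tensorial equations, with the same horizon data and the same $q|_{\tau=0}$. For fixed $\la$ and $V=0$, \eqref{rec} is a linear ODE in $t$ for $K_j$, with given initial value. So the recursion in Lemma \ref{formal} determines all Taylor coefficients in $\rho$. The local solutions therefore agree on overlaps, and define a metric over $\cO'$. It is Ricci-flat by Step 2 and Lemma \ref{bianchi}.
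\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{dir}{\rm (a)}]
Apply Theorem \ref{exact}, with $\cO'=\cO=N$, to the approximate solution of Lemma \ref{borel}. Then return to the original coordinates by $\Phi_t$. The resulting metrics satisfy (i). Their asymptotic expansion is the formal solution, so (ii) follows from \eqref{exp} and Lemma \ref{wall}. The formal solution satisfies the boundary conditions. By \eqref{bc} and \eqref{H}, the exact metrics therefore satisfy them up to $O(\la^\infty)$, with $a=\alpha_\la$ in (D).
\end{proof}

\begin{proof}[Proof of Theorem \ref{dir}{\rm (b)}]
Let $\delta=T(\sup|v|+1)$. Let $\cO'\subset\cO\subset B$ be the open neighborhoods of $D$ of radii $\delta+1$, $\delta+2$ and $2\delta+3$. The form $*v$ is exact on $\bR^p$. Cutting off a primitive, we extend $v|_B$ to a smooth divergence-free field on a large flat torus $N$. Extend $P|_B$ smoothly as well.

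Take problem (D) with $\alpha\equiv1$, and require $\cR=\cM=0$ only over $B$. This holds at order zero. At each higher order we obtain a system \eqref{lin}. Modify $f$ outside $B$ so that it has mean zero, and apply Lemma \ref{linear}; on a compact interval its proof does not use \eqref{NS}. Since Lemma \ref{formal} is local, the formal metric is Ricci-flat over $B$.

Now sum as in Lemma \ref{borel}. For small $\la$, the trajectories of $V_\la$ that start in $\cO$ remain in $B$, and those that meet $D$ start in $\cO'$. So we have an approximate solution over $\cO$, and Theorem \ref{exact} gives the result as before.
\end{proof}

\section{Concluding Remarks}

We first describe the geometry of the solutions in Theorem \ref{main}.

\begin{remark}
Let $I=[0,\infty)$, with $\ell$ future directed. Along $\ell$ we have $d\rho/d\tau=u/2\ge\rho/4$ for $\rho>0$. So every point between $\cH$ and $\cC$ can send a signal to $\cC$. On $\cH$ we have $dr=g(\ell,\cdot)$, so future causal curves cannot cross $\cH$ outward. Thus $\cH$ is the event horizon of $\cC$.
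\end{remark}

\begin{remark}
Let $A$ be the second fundamental form of $\cC$. The unit normal in \eqref{H} and the expansion (ii) give
$$2\sqrt\la\,A(\p_t,\cdot)|_{TN}=v+O(\la)$$
in the coordinates $(t,x)$ on $\cC$. By \eqref{normal} below, on $\cH$ we have
$$g(R(\cdot,\cdot)n,\ell)|_{TN}=\tfrac12\,dv+O(\la).$$
So a solution of \eqref{NS} whose vorticity blows up in finite time would give a sequence of vacuum spacetimes in which this curvature component is bounded initially and unbounded later. This is a weak form of the link with cosmic censorship suggested in \cite[\S5]{BS}. It does not produce a singularity for a fixed $\la$.
\end{remark}

The argument in \cite[\S5]{BS} assumes that the expansion converges. On a flat torus, with the normalization used in Proposition \ref{allorders}, this is false. The mechanism is known for linear response theory \cite{HSSSW}. We pass to the nonlinear problem by the method of P\'erez-Marco \cite{PM}.

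\begin{proposition}\label{diverge}
Let $N$ be a flat torus, and let $v_0$ be a smooth divergence-free field that is not a trigonometric polynomial. Consider the formal solution of {\rm (C)} with $\bP V(0)=cv_0$ and $\alpha(0)=0$. For almost every $c\in\bR$, the series $\sum\la^j\p_tV^{(j)}(0)$ diverges in $L^2$ for every $\la\ne0$.
\end{proposition}

\begin{proof}
Give $\p_x$ and $V$ weight $1$, and give $\p_t$, $k$ and $\alpha$ weight $2$. Problem (C) is invariant under the scaling $(x,t,\la)\mapsto(\delta x,\delta^2t,\delta^2\la)$. So the coefficients of $\la^j$ in $\cR$, $\cM$ and the integrand of $\cS$ are differential polynomials of weights $2j+2$, $2j+3$ and $2j+4$. Each monomial contains a derivative, because constant fields give $\cR=\cM=0$. Induction on $j$, and then on $i$, shows that $\p_t^iV^{(j)}(0)$ is a polynomial in $c$ of degree at most $2j+i+1$, while $\p_t^ik^{(j)}(0)$ and $\p_t^i\alpha^{(j)}(0)$ have degree at most $2j+i+2$.

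Let $F_j(c)=\p_tV^{(j)}(0)$. If the claim fails, then $\|F_j(c)\|_{L^2}\le C^{j+1}$ for all $j$ and all $c$ in a bounded set of positive measure. Since $\deg F_j\le2j+2$, the Remez and Markov inequalities give
\begin{equation}\label{remez}
\Big\|\frac{dF_j}{dc}(0)\Big\|_{L^2}\le C_1^{j+1}.
\end{equation}

The derivative at $c=0$ solves the formal problem linearized at the Rindler metric. By Euclidean invariance, the divergence-free part of each Fourier mode $\xi\ne0$ decouples. By \eqref{lead} it evolves by a factor $e^{s\tau}$, where $s=-\la|\xi|^2+O(\la^2)$ is a formal series. Take $\xi$ along $x^1$ and the velocity along $x^2$, and write $h$, $m$, $W$ for the amplitudes of $q_{12}$, $m_2$, $W^2$. Then $W'=-m$, and \eqref{E1}, \eqref{E2}, \eqref{EH} become
$$2sh'+(rh')'=i|\xi|m,\qquad m'=-i|\xi|h',\qquad s\,m(0)=i|\xi|\,s\,h(0)-|\xi|^2W(0).$$
The boundary conditions are $h=W=0$ at $r=\la$. The first two equations give $(rm')'+2sm'=|\xi|^2m$. Integrating over $[0,\la]$, we find
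$$i|\xi|h(0)=m(\la)-m(0),\qquad |\xi|^2W(0)=\la m'(\la)+2s\big(m(\la)-m(0)\big).$$
So the third equation reduces to $\la m'(\la)+s\,m(\la)=0$. Solving for $m$ in powers of $r$, this is $G(s,\la|\xi|^2)=0$, where
$$G(s,z)=\sum_{j\ge0}\frac{(s+j)\,z^j}{j!\,\Gamma(1+2s+j)}$$
is entire. Near the origin $G$ has the single root
$$s(z)=\sum s_jz^j=-z-\tfrac32z^2+\cdots .$$

By \eqref{remez}, $|s_{j+1}|\,|\xi|^{2j+2}\,|\hat v_0(\xi)|\le C_1^{j+1}$. Since $\hat v_0(\xi)\ne0$ for arbitrarily large $\xi$, the function $s(z)$ is entire, and $G(s(z),z)\equiv0$. But if $\operatorname{Re}s\ge10(1+|z|)$, the term $j=0$ in $G$ exceeds the sum of all the others in modulus. Hence $\operatorname{Re}s(z)\le10(1+|z|)$. By the Borel--Carath\'eodory theorem $s(z)$ is linear, contradicting $s_2=-\frac32$.
\end{proof}

It remains open whether \eqref{conf} can be imposed exactly while keeping (ii). The linearized conformal problem has modes growing like $e^{\kappa\tau}$, cf.~\cite{AGGMS}. One therefore does not expect to obtain such solutions simply by evolving the initial data constructed here.

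\section{Appendix}

\begin{proof}[Proof of Lemma \ref{ricci}]
Write $\bar\nabla$ for the connection of $g$, and $\nabla$ for that of $q$. The nonzero brackets of the frame $(n,\ell,\p_A)$ are
$$[n,\ell]=\tfrac12U'n-m^A\p_A,\qquad [\ell,\p_A]=-\tfrac12(\p_AU)\,n-(\p_AW^B)\,\p_B .$$
The Koszul formula gives $\bar\nabla_nn=0$ and
\begin{align*}
\bar\nabla_An&=K_A{}^B\p_B+\tfrac12m_An,&\bar\nabla_\ell n&=\tfrac12m^A\p_A-\tfrac12U'n,\\
\bar\nabla_A\ell&=\chi_A{}^B\p_B-\tfrac12m_A\ell,&\bar\nabla_\ell\ell&=\tfrac12U'\ell+\tfrac12\nabla U,\\
\bar\nabla_A\p_B&=\nabla_A\p_B-K_{AB}\,\ell-\chi_{AB}\,n .
\end{align*}
Put $R_{XYZW}=g\big(([\bar\nabla_X,\bar\nabla_Y]-\bar\nabla_{[X,Y]})Z,W\big)$. Substitution yields
\begin{align}
R_{\ell AnB}&=\cD K_{AB}-K_A{}^C\chi_{CB}+\tfrac12U'K_{AB}+\tfrac14m_Am_B-\tfrac12\nabla_Am_B,\notag\\
R_{nAnB}&=K'_{AB}-K_A{}^CK_{CB},\qquad R_{n\ell n\ell}=\tfrac34|m|^2-\tfrac12U'',\qquad R_{nAn\ell}=\tfrac12m_A'+\tfrac12K_A{}^Bm_B,\notag\\
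R_{BAnC}&=\nabla_BK_{AC}-\nabla_AK_{BC}+\tfrac12(m_AK_{BC}-m_BK_{AC}),\notag\\
q^{CD}R_{CABD}&=\big(\Ric_q-\theta K-(\tr K)\chi+K\chi+\chi K\big)_{AB},\notag\\
R_{ABn\ell}&=\tfrac12(dm)_{AB}+(K\chi-\chi K)_{AB}.\label{normal}
\end{align}
The formula for $R_{BA\ell C}$ is that for $R_{BAnC}$ with $(K,m)$ replaced by $(\chi,-m)$. On $\cH$, where $\nabla U=0$, we also have
$$R_{\ell A\ell B}=\cD\chi_{AB}-\chi_A{}^C\chi_{CB}-\kappa\chi_{AB},\qquad R_{\ell A\ell n}=-\tfrac12\cD m_A-\tfrac12\chi_A{}^Bm_B-\p_A\kappa .$$
The lemma follows from $\Ric(Y,Z)=q^{AB}R_{AYZB}+R_{nYZ\ell}+R_{\ell YZn}$, together with the identities $\tr\cD B=\cD\tr B+2\langle B,\chi\rangle$ and $\tr B'=(\tr B)'+2\langle B,K\rangle$ for symmetric tensors $B$.
\end{proof}

\end{document}
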